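\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\kk}{\mathbf k}
\newcommand{\dd}{\mathrm d}
\newcommand{\met}{\mathsf g}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}

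\begin{document}
\title{Ground states of toric vortices and Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"okstedt and Rom\~ao proposed to count the supersymmetric ground states of toric vortices by the Murray--von Neumann dimensions of spaces of $L^2$ harmonic forms on the universal cover of the moduli space. We carry out this count for the actual $L^2$-metric, which is in general incomplete. The result holds for every compact toric K\"ahler target, every closed surface of genus $g\ge1$, and every stable charge with at least two vortices of each colour. The supercharge has a unique closed extension, and ground states occur only in the middle degree. In the sector with statistical phases $q$, their generating function is the $(2g-2)$-th power of the Hilbert series of a Nichols algebra determined by $q$. We also compute the topological $L^2$-Betti numbers for all charges. These are governed by a Stanley--Reisner ring, and in general they differ from the analytic ones.
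\end{abstract}

\maketitle
\tableofcontents

MSC2020: {\tt 58J10; 53C07, 55N33, 17B37, 20F36, 81T60.}

\section{Introduction}

This paper is about the quantum mechanics of Abelian vortices on a closed Riemann surface $\Sigma$ of genus $g\ge1$, with values in a compact toric K\"ahler manifold $X$. Such a vortex is determined by finitely many points of $\Sigma$, coloured by the toric divisors $D_1,\dots,D_r$ of $X$. Points may meet exactly when the corresponding divisors do. Prescribing the number $k_\lambda$ of points of each colour gives a moduli space $M$ of complex dimension $n=\sum k_\lambda$. It carries a natural K\"ahler metric, the $L^2$-metric, which is already incomplete for one vortex--antivortex pair~\cite{RS}.

B\"okstedt and Rom\~ao~\cite{BR} determined the fundamental group of $M$, a divisor braid group, when the charge $\kk=(k_1,\dots,k_r)$ is {\em very composite}, meaning that all $k_\lambda\ge2$. It is a central extension of $H_1(\Sigma;\ZZ)^{\oplus r}$ by an Abelian group $E$. A character of $E$ is a symmetric matrix $q$ of phases such that
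\begin{equation}\label{phases}
q_{\lambda\lambda'}=1\ \text{ if }D_\lambda\cap D_{\lambda'}\ne\emptyset,
\qquad \prod_{\lambda'}q_{\lambda\lambda'}^{k_{\lambda'}}=1\ \text{ for all }\lambda .
\end{equation}
Their motivation, explained in \cite[\S2.4]{BR}, was the following problem. The supersymmetric ground states of the vortices, with all anyonic phases allowed, are the $L^2$ harmonic forms on the universal cover $\widetilde M$. What is the Murray--von Neumann dimension of the space $\cH^i(\widetilde M)$ of such forms in degree $i$? They expected the answer to factorise into contributions of individual particles, some of them composite, and they suggested that certain states should have nonabelian statistics. Since $M$ is neither compact nor complete, these dimensions need not be homotopy invariants, and a priori they depend on boundary conditions.

We solve this problem for all very composite charges. A matrix $q$ defines a graded algebra $\fB_q$ with one generator of square zero for each colour, called a Nichols algebra of diagonal type. For $q=1$ it is the exterior algebra. For two colours it is the positive part of quantum $\mathfrak{sl}(2|1)$. Write $H_q(x_1,\dots,x_r)$ for its Hilbert series, and $[x^\kk]$ for the coefficient of $\prod x_\lambda^{k_\lambda}$. Our main result, Theorem~\ref{main}, says that the minimal and maximal closed extensions of $\dd$ on $\widetilde M$ agree, that $\cH^i(\widetilde M)=0$ for $i\ne n$, and that
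\begin{equation}\label{mainformula}
\dim_{\pi_1M}\cH^n(\widetilde M)=\int_{\widehat E}\,[x^\kk]\,H_q(x)^{2g-2}\;\dd q .
\end{equation}
Here $\dd q$ is the Haar probability measure on the group $\widehat E$ of solutions of (\ref{phases}). The roots of $\fB_q$ supply the expected particles. For $X=\PP^1$, $g\ge2$ and $k_1=k_2>2g-2$, the formula shows that ground states exist and that all of them have nonabelian statistics.

We also compute the topological $L^2$-Betti numbers of $\widetilde M$, with no restriction on the charge (Theorem~\ref{top}). They give a different answer. For $X=\PP^1$, $g=2$ and $\kk=(2,2)$, the middle $L^2$-Betti number is $12$, whereas the dimension of the space of ground states is $11/2$.

The closest earlier work is \cite{BRP}, which treats charged point particles and single vortices in linear models. Multi-vortex computations with Wegner, including a nonlinear case study, are announced in \cite{BRP,BR}; we have not seen them in print. The picture of fermions with $2g-2$ states that can merge into composite particles comes from those papers. The corresponding problem for monopoles is Sen's conjecture~\cite{Sen}. The link between quantum groups and local systems on configuration spaces is due to Schechtman--Varchenko~\cite{SV} and Bezrukavnikov--Finkelberg--Schechtman~\cite{BFS}, and we use it in the form given by Kapranov and Schechtman~\cite{KS1,KS2}. Our analysis follows the pattern of Cheeger's theory of cones~\cite{Ch,CGM}. That theory does not apply directly, because the vortex metric is not conical at a collision. The delicate point is Stokes' theorem in the two middle degrees, which are also the degrees left aside by Grieser and Lesch~\cite{GL} for varieties with isolated singularities. We deal with them by using the rotational symmetry of a cluster of vortices.

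Here is the plan of the paper. Section~\ref{sec:setup} fixes the setting. In Section~\ref{sec:metric} we determine the $L^2$-metric near every collision up to quasi-isometry. In Section~\ref{sec:L2} we prove Stokes' theorem for this metric and identify its $L^2$-cohomology with intersection cohomology. Section~\ref{sec:lines} reduces the computation of Murray--von Neumann dimensions from configurations on $\Sigma$ to configurations on $2g-2$ lines. The two counting theorems are proved in Section~\ref{sec:count} and illustrated in Section~\ref{sec:ex}.

\section{Vortex moduli spaces and their covers}\label{sec:setup}

\subsection{The moduli spaces}

Let $\TT$ be the compact torus acting on $X$, with moment map $\mu_X$. The sets of colours whose divisors have a common point form a simplicial complex $\Lambda$. Let $\Gamma$ be the graph whose edges are the pairs of colours not in $\Lambda$. We fix $\kk$ with all $k_\lambda\ge1$ and put
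\[
Y=\prod_\lambda S^{k_\lambda}\Sigma=\Sigma^n/\fS_\kk,\qquad \fS_\kk=\prod_\lambda\fS_{k_\lambda}.
\]
Both $Y$ and $\Sigma^n$ are stratified according to which points coincide. Let $Y^\circ\subset Y$ be the open stratum of $n$ distinct points. Let $M\subset Y$ be the set of configurations for which the colours present at each point of $\Sigma$ form a simplex of $\Lambda$.

A vortex consists of a connection $A$ in a principal $\TT$-bundle over $\Sigma$ and a section $\phi$ of the associated $X$-bundle, such that
\[
\bar\partial^A\phi=0,\qquad *F_A+\mu_X\circ\phi=0 .
\]
The second equation fixes the mean value of $\mu_X\circ\phi$. We always assume the {\em stability condition} that this mean value is interior to the polytope $\mu_X(X)$. We use the following standard facts; see \cite{Mu,Ba} and \cite[\S\S2.1, 2.3]{BR}.

The map $(A,\phi)\mapsto(\phi^*D_\lambda)_\lambda$ identifies the moduli space of charge $\kk$ with $M$. Every solution of the first equation with divisors in $M$ is complex gauge equivalent to a vortex, which is unique up to unitary gauge and depends smoothly on parameters. The $L^2$-norm $\|v\|$ of a tangent vector $v$ to $M$ is the $L^2$-distance from the variation $(\dot A,\dot\phi)$ of a family of vortices to the tangent space of the unitary gauge orbit. It is also the distance to the tangent space of the complex gauge orbit. Finally, the energy is constant on $M$, so $\|\dd^A\phi\|_{L^2}$ is bounded.

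\subsection{Covers, sectors and dimensions}

The inclusion $M\subset Y$ induces a homomorphism $h:\pi_1M\to H_1(\Sigma;\ZZ)^{\oplus r}$. Each edge $\lambda\lambda'$ of $\Gamma$ gives a conjugacy class $\beta_{\lambda\lambda'}$ in $\ker h$, in which a point of colour $\lambda$ circles a point of colour $\lambda'$.

\begin{defn}
A connected regular cover $\widetilde M\to M$ with deck group $G$ is {\em admissible} if $h$ factors through $G$. It is {\em central} if, in addition, all $\beta_{\lambda\lambda'}$ are central in $G$. In that case $E\subset G$ denotes the subgroup they generate.
\end{defn}

The universal cover is always admissible, and the maximal Abelian cover is always central. By the presentation in \cite[\S6.2]{BR}, the universal cover is central when $\kk$ is very composite, and then $\widehat E$ is given by (\ref{phases}), with $q_{\lambda\lambda'}=q(\beta_{\lambda\lambda'})$.

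For a central cover and $q\in\widehat E$, let $\cV_q$ be the unitary representation of $G$ induced from $q$. We regard it also as a flat Hilbert bundle on $M$, and call it the {\em sector} $q$. We put $q_{\lambda\lambda'}=1$ when $\lambda\lambda'$ is not an edge. Right translations generate a finite von Neumann algebra $\cN_q$, over which $\cV_q$ has dimension one. Fourier transformation on $E$ gives
\begin{equation}\label{sectors}
\ell^2G=\int^\oplus_{\widehat E}\cV_q\,\dd q,
\end{equation}
and the trace of the group von Neumann algebra is the integral of the traces of the $\cN_q$; compare \cite[\S9]{BR}. The local fundamental groups of $Y^\circ$ at points of $Y$ are generated by exchanges of points of equal colour and by loops of one point around another. These act on $\cV_q$ by $1$ and by $q_{\lambda\lambda'}$ respectively. Hence, near any point of $Y$, the bundle $\cV_q$ is the tensor product of a flat Hermitian line bundle $\CC_q$ and a fixed Hilbert space.

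We use L\"uck's dimension for arbitrary modules over a finite von Neumann algebra \cite[Ch.~6]{Lu}. It is additive in short exact sequences and agrees with the Murray--von Neumann dimension on Hilbert modules.

On an oriented Riemannian manifold with a flat Hilbert bundle, $\dom\dd$ denotes the space of $L^2$ forms whose distributional differential is $L^2$. The cohomology of this complex is $H^*_{(2)}$, and $\cH^*$ is the space of closed and coclosed $L^2$ forms. Thus
\begin{equation}\label{kodaira}
H^i_{(2)}\cong\cH^i\oplus\overline{\im\dd}/\im\dd
\end{equation}
whenever the {\em Stokes property} holds. By this we mean that $\int\dd(a\wedge\bar b)=0$ for all $a,b\in\dom\dd$, where the coefficients are paired by the inner product. Equivalently, compactly supported smooth forms are dense in $\dom\dd$. In that case $D=\dd+\dd^*$ is self-adjoint on the space of $L^2$ forms $a$ with $\dd a,\dd^*a\in L^2$, and $\cH^*$ is the kernel of the Hamiltonian $\Delta=D^2$.

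\section{The $L^2$-metric near a collision}\label{sec:metric}

From now on, $C$ denotes a constant that is uniform on the neighbourhood under discussion, and $a\approx b$ means $C^{-1}a\le b\le Ca$.

\subsection{Local models}

Embed $X$ in a projective space by monomials in its homogeneous (Cox) coordinates. Let $I$ be a finite set of coloured labels, and let $z\in\CC^I$ be small with distinct coordinates. Put $p_\lambda(w)=\prod(w-z_i)$, the product being over the labels of colour $\lambda$. Substituting the $p_\lambda$ into the monomials gives a vector $P=(P_j)$ of monic polynomials without common zeros. It defines a map $\phi_z=[P]:\CC\to X$. We consider the metric
\begin{equation}\label{model}
\met_I(\dot z)=|\dot p|^2+\int_{|w|<1}|\dot\phi_z|^2,
\qquad |\dot\phi_z|=\frac{|P\wedge\dot P|}{|P|^2},
\end{equation}
where $|\dot p|$ is the Euclidean norm on the coefficients of all the $p_\lambda$. Two estimates will be used repeatedly:
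\begin{equation}\label{easy}
\int_\CC|\partial_w\phi_z|^2\le C,\qquad\qquad |\dot\phi_z(w)|\le C|\dot p| .
\end{equation}
The first holds because $\phi_z$ has bounded degree. The second holds as long as $w$ is bounded and keeps a definite distance from the $z_i$.

Let $N_I\subset\CC^I$ be the subspace $\sum z_i=0$. A {\em cluster space} is a product $N=N_{I_1}\times\dots\times N_{I_l}$. We write $N^\circ$ for the subset where the points in each cluster are distinct. Near the origin, we give $N^\circ$ the product $\met$ of the restrictions of the metrics (\ref{model}).

A point of $\Sigma^n$ divides the labels into clusters of coincident points. Choose a holomorphic coordinate at each cluster, and record the centres of mass and the relative positions. This identifies a neighbourhood of the point with a neighbourhood of $0$ in $\CC^l\times N$, for a cluster space $N$. We call these {\em cluster coordinates}. The same construction applies at any point of a cluster space.

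\begin{proposition}\label{qi}
In cluster coordinates near a point of $\Sigma^n$, the pull-back of the $L^2$-metric from $Y^\circ$ is quasi-isometric to the product of the Euclidean metric and $\met$. The same holds for the metric of a cluster space near any sufficiently small point.
\end{proposition}

\begin{proof}
Fix $y\in\Sigma^n$ with clusters $I_1,\dots,I_l$, and disjoint coordinate discs $|w|<2$ around them. Let $\Sigma'$ be the complement of the discs $|w|<1$. For each colour, take the line bundle of the corresponding divisor of $y$. Trivialise it on the discs so that its canonical section is a power of $w$, and choose a metric making these trivialisations unitary. For $z$ near $y$, replace that power by the polynomial $p_\lambda$ of the cluster on $|w|\le1$, and interpolate by a cut-off function on $1\le|w|\le2$. Take the unitary connection that makes the new section holomorphic.

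This gives a solution $(A^0,\phi^0)$ of the first vortex equation with divisors $z$. On the unit discs, $A^0=0$ and $\phi^0=\phi_z$. On $\Sigma'$, the pair depends smoothly on the coefficients $p$, and $\phi^0$ stays in a compact subset of the open $\TT_\CC$-orbit. The vortex is $(A,\phi)=e^f\cdot(A^0,\phi^0)$ for some $f:\Sigma\to\mathrm i\,\mathrm{Lie}(\TT)$.

{\em Claim 1: $f$ is uniformly bounded.}

The second vortex equation bounds the Laplacian of $f$, and hence its oscillation. Suppose that the mean values of $f$ diverge along a sequence of configurations, with limiting direction $\theta$. In logarithmic coordinates on the open orbit, $\mu_X$ is, up to sign, the gradient of a convex function $\Psi$, and its image is the interior of the polytope. Convexity gives
\[
\langle\nabla\Psi(t_j)-\nabla\Psi(t),\,t_j-t\rangle\ge0\quad\text{for all }t .
\]
So if $t_j\to\infty$ in the direction $\theta$, then $\langle\nabla\Psi(t_j),\theta\rangle$ tends to the supremum of $\langle\nabla\Psi,\theta\rangle$. After passing to a subsequence of configurations converging in $\Sigma^n$, this applies at all but finitely many points of $\Sigma$. The mean of $\mu_X\circ\phi$ therefore tends to the boundary of the polytope, contradicting stability.

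{\em Claim 2: $|\dot p|\le C\|v\|$.}

Give $\mathcal O(D_\lambda)$ an invariant Hermitian metric, with equivariant Chern form $\Omega+\mathsf m$. Let $\ell_\lambda$ be the logarithm of the norm of its canonical section. By the Poincar\'e--Lelong formula, the divisor $\phi^*D_\lambda$ is the sum of the form $\Omega(\dd^A\phi,\dd^A\phi)+\langle\mathsf m(\phi),F_A\rangle$ and a constant multiple of $\dd\dd^c(\ell_\lambda\circ\phi)$. The variation of the first term is $\dd\sigma$, where $\sigma=\Omega(\dot\phi,\dd^A\phi)+\langle\mathsf m(\phi),\dot A\rangle$.

Test this identity against a function $\chi$ that is supported in one coordinate disc and equals $w^j$ on $|w|\le1$. Then $\dd\dd^c\chi$ is supported in $\Sigma'$, where $\dd\ell_\lambda$ is bounded along $\phi$ by Claim~1. The variation of the $j$th power sum of the roots of $p_\lambda$ is thus at most
\[
C\int_\Sigma\bigl(|\dot\phi|\,|\dd^A\phi|+|\dot A|+|\dot\phi|\bigr)\le C\|(\dot A,\dot\phi)\|_{L^2}.
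\]
This holds in every unitary gauge, and Newton's identities give the claim.

By Claim~1,
\[
\|v\|\approx\inf_\zeta Q(\zeta),\qquad
Q(\zeta)=\|(\dot A^0)^{0,1}-\bar\partial\zeta\|+\|\dot\phi^0+\zeta\cdot\phi^0\|,
\]
where $\zeta:\Sigma\to\mathrm{Lie}(\TT_\CC)$. Taking $\zeta=0$ gives $\|v\|^2\le C\sum_c\met_{I_c}(\dot z)$. Conversely, $|\zeta|\le C|\zeta\cdot\phi^0|$ on $\Sigma'$, so the Poincar\'e inequality gives
\[
\|\zeta\|\le C\bigl(\|\bar\partial\zeta\|+\|\zeta\|_{L^2(\Sigma')}\bigr)\le C\bigl(Q(\zeta)+|\dot p|\bigr).
\]
Since $X$ is compact, $\|\dot\phi^0\|\le Q(\zeta)+C\|\zeta\|$. Together with Claim~2, this proves $\|v\|^2\approx\sum_c\met_{I_c}(\dot z)$.

Next we split off the centres of mass. By (\ref{easy}), small translations are uniform quasi-isometries of $\met_I$, and the translation vector field has bounded length. The centre of mass has bounded differential. Hence $\met_I$ is quasi-isometric to the product metric on $\CC\times N_I$.

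Finally, consider $\met_I$ near a point at which $I$ breaks up into smaller clusters. Multiplication of the polynomials of these clusters is a local biholomorphism on coefficients. On a small disc around one cluster, the other factors act on $\phi_z$ by a bounded element of $\TT_\CC$ whose variation is $O(|\dot p|)$. Outside these discs, (\ref{easy}) applies. So $\met_I$ is quasi-isometric to the sum of the metrics of the smaller clusters, and the last assertion follows.
\end{proof}

\subsection{Rescaling a cluster}

Let $\xi$ be the real Euler vector field of a cluster space $N\neq0$, and put $F=\met(\xi,\xi)$. We write $\dd^c=\mathrm i(\bar\partial-\partial)$.

\begin{lemma}\label{scaling}
The following hold on $N^\circ$ near the origin.
\begin{itemize}
\item[(i)] The metric $\met$ is K\"ahler, with form $\dd\dd^cu$. The potential $u$ is invariant under $z\mapsto e^{\mathrm i\theta}z$, tends to $0$ at the origin, and satisfies $|\dd u|\le C$.
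\item[(ii)] $|\mathrm{Lie}_\xi\,\met|\le C\met$.
\item[(iii)] $C^{-1}|z|^C\le F(z)\le C|z|$, and $F(tz)\le Ct\,F(z)$ for $0<t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat one cluster. Let $\delta_j=\deg P_j$, with $\delta_0$ the smallest degree. Each $P_j$ is homogeneous of degree $\delta_j$ in $(w,z)$.

(i) Up to an additive constant, take $4u=|p|^2+\int_{|w|<1}\log|P|^2$. This is rotation invariant. It is continuous at the origin, because $\log|P_0|\le\log|P|\le C$ and the functions $\log|w-z_i|$ are uniformly integrable. The variation of the integral is $2\,\mathrm{Re}\int b$, where $b=\langle\dot P,P\rangle/|P|^2$. We have $|\partial_{\bar w}b|\le|\dot\phi_z|\,|\partial_w\phi_z|$, and $|b|\le C|\dot p|$ on $|w|=1$. Integrating $b\,\partial_{\bar w}\bar w$ by parts and using (\ref{easy}) gives $|\dd u|\le C$.

(ii) Under $z\mapsto tz$, the integral in (\ref{model}) becomes $t^2$ times the integral over $|w|<1/t$ for the map $[t^{\delta_j}P_j]$. Differentiate at $t=1$, and bound the boundary term by (\ref{easy}).

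(iii) Let $e$ be the vector of non-leading coefficients of the $p_\lambda$. Then $|\xi p|\approx|e|$, and $|e|^2$ satisfies all the inequalities in (iii). Put $\tilde P_0=P_0$, and for $j\ne0$ let $\tilde P_j$ be the remainder of $P_j$ modulo $P_0$. Thus $\tilde P=UP$, where $U^{\pm1}$ is bounded and $|\xi U|\le C|e|$ on the unit disc. Hence
\[
F\approx|e|^2+\mathcal I,\qquad \mathcal I=\int_{|w|<1}\bigl|\xi[\tilde P]\bigr|^2 .
\]
If $\delta_0=0$, then $\mathcal I=0$ and we are done. Otherwise let $c_{ji}$, for $1\le i\le\delta_0$, be the coefficient of $w^{\delta_0-i}$ in $\tilde P_j$. It is homogeneous in $z$ of degree $i+\delta_j-\delta_0\ge i$. Put $\varrho=\max|c_{ji}|^{1/i}$, which is positive because the $\tilde P_j$ have no common zero. We claim that
\begin{equation}\label{Iest}
\mathcal I\approx\varrho^2+\log(1/\varrho)\sum_{j\ne0}|c_{j1}|^2 .
\end{equation}
This implies (iii), since $\varrho\le C|z|$ and $t^C\varrho(z)\le\varrho(tz)\le t\varrho(z)$.

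Fix a large constant $R$. By homogeneity, $|\xi[\tilde P]|\le C+|w|\,|\partial_w[\tilde P]|$. So the disc $|w|\le R\varrho$ contributes $O(\varrho^2)$ to $\mathcal I$. Outside this disc, the affine coordinates $\tilde P_j/\tilde P_0$ are bounded, and
\[
\xi(\tilde P_j/\tilde P_0)=(1+\delta_j-\delta_0)\,c_{j1}/w+O(\varrho^2/|w|^2).
\]
This proves (\ref{Iest}) with $\mathcal I+\varrho^2$ in place of $\mathcal I$.

It remains to show that $\varrho^2\le C\mathcal I$. Let $(\gamma_j)$ be independent standard complex Gaussians, and let $w_l$ be the roots of $\sum\gamma_j\tilde P_j$. The Kac--Rice (coarea) formula gives
\[
\mathbb E\sum_{|w_l|<1}|\xi w_l|^2=\frac1\pi\int_{|w|<1}\frac{|\tilde P\wedge\xi\tilde P|^2}{|\tilde P|^4}=\frac{\mathcal I}{\pi}.
\]
On the event that all $|\gamma_j|\le|\gamma_0|$, every root is $O(\varrho)$. Differentiating the $i$th elementary symmetric function of the roots, we get on this event
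\[
\Bigl|\sum_j\frac{\gamma_j}{\gamma_0}(i+\delta_j-\delta_0)c_{ji}\Bigr|^2\le C\varrho^{2i-2}\sum_l|\xi w_l|^2 .
\]
Taking expectations gives $|c_{ji}|^2\le C\varrho^{2i-2}\mathcal I$ for all $i,j$. Now choose $i,j$ with $|c_{ji}|=\varrho^i$.
\end{proof}

\section{$L^2$-cohomology of the local models}\label{sec:L2}

We shall write a cluster space as a cone with radius $e^{-\tau}$, whose cross-section has a metric depending on $\tau$. This metric may degenerate as $\tau\to\infty$. We first show that Cheeger's conclusions~\cite{Ch} survive if the Poincar\'e constant of the cross-section grows at most linearly in $\tau$. We then obtain this bound from K\"ahler geometry.

\subsection{Cones with a varying cross-section}

\begin{lemma}\label{cone}
Let $S$ be an oriented manifold of dimension $2m-1$ with a flat Hermitian line bundle. Let $h_\tau$, for $\tau\ge T\ge1$, be a smooth family of metrics with $|\partial_\tau h_\tau|\le Ch_\tau$. Assume that:
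\begin{itemize}
\item[(a)] $S$ has the Stokes property, and $\mathsf H^*=H^*_{(2)}(S)$ is finite-dimensional;
\item[(b)] the quotient norms induced on $\mathsf H^*$ by the $h_\tau$ are uniformly equivalent;
\item[(c)] every exact form $b$ has a primitive $a$ with $\|a\|_{h_\tau}\le C\tau\|b\|_{h_\tau}$.
\end{itemize}
Give $(T,\infty)\times S$ the metric $e^{-2\tau}(\dd\tau^2+h_\tau)$. Then the Stokes identity holds for forms vanishing near $\tau=T$. The complex of forms that lie in $\dom\dd$ over each bounded interval has cohomology $\mathsf H^*$. The $L^2$-cohomology maps isomorphically to $\mathsf H^i$ in degrees $i<m$, and vanishes in degrees $i\ge m$. All this remains true after tensoring the coefficients with a Hilbert space.
\end{lemma}

\begin{proof}
Write forms as $b=b_0+\dd\tau\wedge b_1$, and let $\|b\|$ be the norm on the slice at $\tau$ for the metric $\dd\tau^2+h_\tau$. A form of degree $i$ is $L^2$ exactly when $e^{(i-m)\tau}\|b\|\in L^2(\dd\tau)$. The computations on slices below are justified by mollifying in $\tau$.

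At each of the times $T,T+1,\dots$, Hodge theory on $S$ gives four operators. They are the harmonic projection $H$, a homotopy $K$ with $1-H=\dd_SK+K\dd_S$, the map $\pi$ sending a form to the class of its harmonic part, and the map $\iota$ sending a class to its harmonic representative. Interpolate between these times by a partition of unity, and denote $\tau$-derivatives by primes. Then $K$ and $K'$ have norm $O(\tau)$, while $H$, $K\dd_S$, $\pi$, $\pi'$, $\iota$ and $\iota'$ are uniformly bounded. Moreover, $\iota'$ takes exact values, and $\pi'$ vanishes on closed forms. By (c), the last fact gives $|\pi'b_0|\le C\tau\|\dd b\|$.

{\em The Stokes identity.} By symmetry, we may take $a,b\in\dom\dd$ of degrees $m-j$ and $m+j-1$, with $j\ge1$. The four functions
\[
e^{-j\tau}\|a\|,\quad e^{(1-j)\tau}\|\dd a\|,\quad e^{(j-1)\tau}\|b\|,\quad e^{j\tau}\|\dd b\|
\]
are square integrable. The integral of $\dd(a\wedge\bar b)$ is the limit at infinity of $\beta(\tau)=\int_Sa_0\wedge\bar b_0$.

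Put $x=\pi b_0$. Since $b_0'=(\dd b)_1+\dd_Sb_1$ and $\pi\dd_S=0$, we have $|x'|\le C\tau\|\dd b\|$. As $x$ is square integrable, it follows that $|x(\tau)|\le C\int_\tau^\infty t\|\dd b\|\,\dd t$. By Young's inequality, $\tau^{-1}e^{j\tau}|x|\in L^2$.

Now take the Hodge decomposition of $b_0$ for $h_\tau$. By (b) and (c), the coexact part has norm at most $C\tau\|\dd b\|$, and the harmonic part has norm at most $C(|x|+\tau\|\dd b\|)$. The exact part has a primitive of norm at most $C\tau\|b\|$. Integrating that part by parts on $S$, we obtain
\[
|\beta|\le C\tau\bigl(\|a\|\,\|\dd b\|+\|\dd a\|\,\|b\|\bigr)+C\|a\|\,|x| .
\]
Hence $\beta/\tau$ is integrable. Since $\int\dd\tau/\tau$ diverges, the limit of $\beta$ is zero.

{\em Cohomology.} For a closed form $b$ of degree $i$, the class $[b_0]\in\mathsf H^i$ is independent of $\tau$. If $b$ is $L^2$ and $i\ge m$, this class vanishes by (b). Conversely, any $x\in\mathsf H^i$ is the class of the closed form $\iota x+\dd\tau\wedge K\iota'x$, which is $L^2$ when $i<m$.

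Suppose that $b$ is closed and $[b_0]=0$. Then
\[
b-\dd(Kb_0)=\dd\tau\wedge c,\qquad c=b_1-K'b_0-K\dd_Sb_1,
\]
and $\dd_Sc=0$. Choose $y(\tau)\in\mathsf H^{i-1}$ with $y'=[c]$. The form $c-(\iota y)'$ is exact on each slice, so $b=\dd a$ for
\[
a=Kb_0+\iota y-\dd\tau\wedge K\bigl(c-(\iota y)'\bigr).
\]
If $b$ is $L^2$, define $y$ by integrating from $T$ when $i\le m$, and from $\infty$ when $i>m$. Then $\tau^{-C}e^{(i-m)\tau}\|a\|\in L^2$. Since $a$ has degree $i-1$, it is an $L^2$ form.

All the operators used may be tensored with the identity of a Hilbert space, which gives the last assertion.
\end{proof}

\subsection{Two lemmas on incomplete K\"ahler manifolds}

In this subsection, $B$ is a complex manifold that admits some complete K\"ahler metric, and forms take values in a flat Hermitian line bundle. We write $L$ for multiplication by the K\"ahler form. The device of approximating by complete metrics is borrowed from Ohsawa~\cite{Oh}.

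\begin{lemma}\label{kaehler}
If a K\"ahler metric $\omega$ on $B$ has the Stokes property, then its Laplacian $\Delta$ commutes with $L$ and with the projections onto bidegrees.
\end{lemma}

\begin{proof}
Let $\omega'$ be complete, and let $D_\epsilon$ be the operator $\dd+\dd^*$ of the complete metric $\omega+\epsilon\omega'$. For a smooth compactly supported form $b$, put $a_\epsilon=(D_\epsilon\pm\mathrm i)^{-1}b$. The norms of $a_\epsilon$, $\dd a_\epsilon$ and $\dd_\epsilon^*a_\epsilon$ in these metrics stay bounded as $\epsilon\to0$. So every local weak limit $a$ has $a,\dd a,\dd^*a\in L^2$ and solves $(D\pm\mathrm i)a=b$. By the Stokes property, $a=(D\pm\mathrm i)^{-1}b$. Subtracting the two resolvents, we see that $(1+D_\epsilon^2)^{-1}b\to(1+\Delta)^{-1}b$ locally weakly. The commutation relations hold for complete K\"ahler metrics, and they pass to the limit.
\end{proof}

\begin{lemma}\label{gap}
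Let $\omega_\tau$, for $\tau\ge T\ge1$, be a smooth family of K\"ahler metrics on $B$ with the Stokes property and finite-dimensional $L^2$-cohomology. Suppose that
\[
\partial_\tau\omega_\tau=2\,\dd\dd^c\psi_\tau,\qquad |\psi_\tau|+|\dd\dd^c\psi_\tau|_{\omega_\tau}\le C,
\]
and that $|\dd\psi_\tau|$ is bounded on $B$, locally uniformly in $\tau$. Then:
\begin{itemize}
\item[(i)] the norm of the harmonic representative of a class is independent of $\tau$;
\item[(ii)] $\dd\dd^c\psi_\tau\wedge{}=\dd k_\tau+k_\tau\dd$ on $\dom\dd$, for uniformly bounded operators $k_\tau$;
\item[(iii)] every exact form $b$ has a primitive $a$ with $\|a\|_\tau^2\le C\tau\|b\|_\tau^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{kaehler}, the cohomology has Hodge and Lefschetz decompositions. Its $(p,q)$-part consists of the classes of closed $L^2$ forms of type $(p,q)$, so it is independent of $\tau$. The action of $L$ on cohomology is also independent of $\tau$, because $\omega_\tau-\omega_{\tau'}$ has a bounded primitive. By the Hodge--Riemann relations, these data and the intersection pairing determine the norm.

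(ii) Let $\varphi$ be a function such that $\varphi$, $\dd\varphi$ and $\dd\dd^c\varphi$ are bounded, and let $\varepsilon=\dd\dd^c\varphi\wedge{}$. Let $\Pi$ be the spectral projection of $\Delta$ for $[0,t]$. By Lemma~\ref{kaehler}, both $\dd$ and $\dd^c$ commute with $\Pi$, and they have norm at most $\sqrt t$ on its image. Therefore
\begin{equation}\label{compress}
\Pi\varepsilon\Pi=\dd k^0+k^0\dd\quad\text{with }k^0=[\dd^c,\Pi\varphi\Pi],
\qquad \|\Pi\varepsilon\Pi\|\le4t\sup|\varphi| .
\end{equation}
Take $\varphi=\psi_\tau$ and $t=1$. The operator $K=\dd^*\Delta^{-1}(1-\Pi)$ has norm at most $1$, and $k_\tau=k^0+K\varepsilon+\Pi\varepsilon K$ is as required.

(iii) We may assume $\dim B>0$. Let $\kappa(\tau)$ be the best constant in the inequality $\|a\|^2\le\kappa\|\dd a\|^2$ for $a\perp\ker\dd$. It is finite, because $\dd$ has closed range, and it is continuous in $\tau$. Fix $\tau$, and let $\delta>0$ be small. Then $\omega_{\tau+\delta}=\omega_\tau+\dd\dd^c\varphi$, where $|\varphi|+|\dd\dd^c\varphi|\le C\delta$. Diagonalising $\dd\dd^c\varphi$ at each point gives
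\[
\|b\|^2_{\tau+\delta}=\|b\|^2+\langle Vb,b\rangle,\qquad V=[L^*,\varepsilon]+O(\delta^2),
\]
where unmarked norms refer to $\omega_\tau$. Take $t=2/\kappa$ in (\ref{compress}). Then $\|V\|\le C\delta$ and $\|\Pi V\Pi\|\le C(\delta/\kappa+\delta^2)$.

Let $a\perp\ker\dd$ with $\|\dd a\|=1$, and put $y=\|(1-\Pi)\dd a\|$. The spectral theorem gives $\|(1-\Pi)a\|^2\le\kappa y^2/2$ and $\|a\|^2\le\kappa(1-y^2/2)$. With $\epsilon=C(\delta y+\delta/\kappa+\delta^2)$, it follows that
\[
\frac{\|a\|^2_{\tau+\delta}}{\|\dd a\|^2_{\tau+\delta}}\le\kappa\,\frac{1-y^2/2+\epsilon}{1-\epsilon}\le\kappa\,(1-y^2/2+4\epsilon).
\]
Maximising over $y$ gives $\kappa(\tau+\delta)\le\kappa+C\delta+C\kappa\delta^2$. The upper right derivative of $\kappa$ is thus at most $C$, and so $\kappa(\tau)\le C\tau$.
\end{proof}

\subsection{Stokes' theorem and intersection cohomology}

Consider a space covered by cluster coordinates, with a metric as in Proposition~\ref{qi}. Take coefficients that are locally a flat Hermitian line bundle tensored with a Hilbert space. Let $\cL$ be the complex of sheaves of forms on the open stratum that lie in $\dom\dd$ near every point of the whole space. Smooth functions of the centres of mass and of the coefficients $p$ have bounded differentials, and they supply partitions of unity. Hence $\cL$ is fine, and the Stokes property can be checked locally.

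Recall that the intersection complex $\IC$, normalised to be the local system in degree zero on the open stratum, is characterised by {\em Deligne's conditions} \cite[V.2]{Bo}. Along a stratum of complex codimension $m>0$, its stalk cohomology vanishes in degrees $\ge m$. In degrees $<m$, it maps isomorphically to the stalk cohomology of the derived direct image from the complement of the stratum.

\begin{proposition}\label{local}
Let $N$ be a cluster space. The Stokes identity holds for forms supported near the origin of $\RR^l\times N$, and $\cL$ satisfies Deligne's conditions there.
\end{proposition}

\begin{proof}
The Euclidean factor is harmless. For the Stokes identity, expand in Fourier series in the Euclidean variables; the partial sums converge in the graph norm. For cohomology, tensor a bounded contracting homotopy of a cube with the identity. So we may take $l=0$. We use induction on $m=\dim_\CC N$, the case $m=0$ being trivial.

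{\em Step 1: the cone.} Put $\mu=\xi u$. Since $u$ is rotation invariant, $\dd\mu=\met(\xi,\cdot)$, and so $\xi\mu=F$. The function $t\mapsto u(e^tz)$ is convex and tends to $0$ as $t\to-\infty$. Hence
\[
\mu(z)=\int_0^1F(tz)\frac{\dd t}t,\qquad u(z)=\int_0^1\mu(tz)\frac{\dd t}t .
\]
Lemma~\ref{scaling}(iii) gives $\mu\le CF$, and then $u\le C\mu$. Lemma~\ref{scaling}(ii) gives $|\xi F|\le CF$, and then $F\le C\mu$. Thus
\begin{equation}\label{mu}
F\approx\mu,\qquad 0\le u\le C\mu .
\end{equation}
In particular, the sets $\{\mu<s\}$ are cofinal with the traces on $N^\circ$ of the balls around the origin. Each small level set $\{\mu=s\}$ is identified with $S=N^\circ/\RR_{>0}$. Put $s=e^{-2\tau}$, and write the induced metric on this level set as $s\,h_\tau$. The rays are orthogonal to the level sets, and $\partial_\tau=-2(\mu/F)\xi$. By (\ref{mu}) and Lemma~\ref{scaling}(ii),
\[
\met=\dd s^2/F+s\,h_\tau\approx e^{-2\tau}(\dd\tau^2+h_\tau),\qquad|\partial_\tau h_\tau|\le Ch_\tau .
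\]
It remains to verify (a)--(c) of Lemma~\ref{cone}, for a flat Hermitian line bundle.

{\em Step 2: the quotient by rotations.} The manifold $B=S/S^1=N^\circ/\CC^*$ is affine, so it admits a complete K\"ahler metric. The quotient of $h_\tau$ is a K\"ahler metric $\omega_\tau$ on $B$, and $h_\tau=(F/s)\eta^2+\omega_\tau$ for a connection form $\eta$ depending on $\tau$. Let $\psi_\tau$ be the function on $B$ given by $u/s$ on the level set. We claim that
\begin{equation}\label{reduced}
\partial_\tau\omega_\tau=2\,\dd\dd^c\psi_\tau,\qquad \dd\eta=\omega_\tau-\dd\dd^c\psi_\tau .
\end{equation}
Define $t_s(z)$ by $\mu(e^{t_s}z)=s$, and consider the Legendre transform $u_s(z)=u(e^{t_s}z)-st_s$. At points of the level set, $\dd^cu_s=\dd^cu$ and $\eta=-\dd^ct_s$. So $s\omega_\tau=\dd\dd^cu_s$ and $\dd\eta=-\dd\dd^ct_s$. Now (\ref{reduced}) follows from $\partial_su_s=-t_s$ and $\psi_\tau=u_s/s+t_s$.

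The function $\psi_\tau$ is uniformly bounded by (\ref{mu}). The form $\dd\dd^c\psi_\tau$ is uniformly bounded because $\omega_\tau$ inherits the bound on $\partial_\tau h_\tau$. Lemma~\ref{scaling}(i) bounds $\dd\psi_\tau$ locally uniformly in $\tau$.

{\em Step 3: the induction hypothesis.} Cluster coordinates at a point $z\ne0$ give a linear splitting $N=\CC^{l'}\times N'$, with $z\in\CC^{l'}$ and $\dim N'<m$. Choose a linear function $c$ on $\CC^{l'}$ with $c(z)=1$. Near $z$, both $|\xi|$ and $|\dd c|$ are bounded, and $\dd c(\xi)$ is close to $1$. So the slice $c=1$ is uniformly transverse to the $\CC^*$-orbits, and the slice $\mathrm{Re}\,c=1$ is uniformly transverse to the rays. Bounded rescalings are quasi-isometries. By Proposition~\ref{qi}, the compactifications $\PP(N)$ of $B$ and $(N\setminus0)/\RR_{>0}$ of $S$ are therefore locally quasi-isometric to products of a Euclidean space and $N'$.

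By induction, $S$ and $B$ have the Stokes property. Moreover, the $L^2$-cohomology of $B$ is intersection cohomology of $\PP(N)$, so it is finite-dimensional. Thus Lemma~\ref{gap} applies to $B$.

{\em Step 4: forms on $S$.} Lift the rotations to the line bundle by parallel transport, and decompose forms on $S$ into eigenspaces of the Lie derivative. The eigenvalues $\mathrm i\nu$ lie in one coset of $\mathrm i\ZZ$. For $\nu\ne0$, contraction with the rotation field, divided by $\mathrm i\nu$, is a uniformly bounded contracting homotopy. So only $\nu=0$ matters, and it occurs only if the line bundle descends to $B$.

Invariant forms are written $x+\eta\wedge y$, with $x,y$ forms on $B$, and their norm is uniformly equivalent to $\|x\|+\|y\|$. By (\ref{reduced}) and Lemma~\ref{gap}(ii), the substitution $(x,y)\mapsto(x-k_\tau y,y)$ transforms their differential into
\[
(x,y)\longmapsto(\dd x+Ly,\,-\dd y).
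\]
This substitution and its inverse are uniformly bounded. Since $L$ commutes with $\Delta$, the new complex splits into the pairs of harmonic forms and their orthogonal complement.

On the complement, a closed pair $(x,y)$ has the primitive $(Kx+KLKy,-Ky)$, where $K=\dd^*\Delta^{-1}$. By Lemma~\ref{gap}(iii), $\|K\|^2\le C\tau$, so this primitive satisfies (c). The complex of harmonic pairs is finite-dimensional, and up to isometry it is independent of $\tau$, by Lemma~\ref{gap}(i). This proves (a) and (c). By hard Lefschetz, pull-back identifies $\mathsf H^i$ with the cokernel of $L$ for $i<m$, and contraction with the rotation field identifies it with the kernel of $L$ for $i\ge m$. These identifications do not depend on $\tau$, which proves (b).
\end{proof}

\begin{thm}\label{IH}
For a central cover and any sector $q$, the $L^2$-metric on $M$ has the Stokes property with coefficients in $\cV_q$, and there is an isomorphism of $\cN_q$-modules
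\[
H^*_{(2)}(M;\cV_q)\cong H^*(Y;\IC(\cV_q)).
\]
\end{thm}

\begin{proof}
By Propositions~\ref{qi} and~\ref{local}, both statements hold for the open stratum of $\Sigma^n$. Taking $\fS_\kk$-invariants gives them for $Y^\circ$. The complement of $Y^\circ$ in $M$ has measure zero. The minimal and maximal domains of $\dd$ on $M$ both lie between those on $Y^\circ$, so all four domains coincide.
\end{proof}

\section{From a surface to $2g-2$ lines}\label{sec:lines}

This section is purely topological. Present $\Sigma$ as a double cover of $\RR^2/\ZZ^2$ branched over $2g-2$ points, or as the torus itself if $g=1$. Let $f:\Sigma\to\RR/\ZZ$ be the first coordinate. Choose a constant vector field on the torus that decreases $f$ and has no trajectory joining two branch points, or one branch point to itself. This excludes only countably many slopes.

Lift the field to $\Sigma$ and slow it down near the ramification points, so that in suitable coordinates there $f=f(0)-\mathrm{Re}\,w^2$ and $\dot w=\bar w$. The resulting flow has $2g-2$ saddles, no other fixed points, and no saddle connections. On any half-orbit that does not converge to a saddle, a real lift of $f$ is unbounded. We identify the unstable manifold of each saddle with $\RR$, so that the flow acts on it by dilations.

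The induced flow on $Y$ preserves the strata and decreases the function $\Phi=\sum_if(z_i):Y\to\RR/\ZZ$. Its fixed points $c$ correspond to decompositions $\kk=\alpha_1+\dots+\alpha_{2g-2}$ into nonnegative vectors. The unstable set of $c$ is
\[
U_c=\prod_jS^{\alpha_j}\RR,\qquad\text{where }S^\alpha\RR=\RR^{|\alpha|}/\fS_\alpha .
\]
Let $Y_\ell\to Y$ be the pull-back under $\Phi$ of the $\ell$-fold cover of the circle. The next proof adapts L\"uck's argument for mapping tori~\cite{LuT}.

\begin{proposition}\label{reduce}
Let $\cN$ be a finite von Neumann algebra with a faithful normal trace. Let $\cF$ be a bounded complex of sheaves of $\cN$-modules on $Y$, whose cohomology sheaves are locally constant on the strata and have stalks of finite dimension. Suppose that
\begin{equation}\label{mult}
\dim H^i(Y_\ell;\cF)=\ell\dim H^i(Y;\cF)\quad\text{for all }i,\ell .
\end{equation}
Then $\dim H^i(Y;\cF)=\sum_c\dim H^i_c(U_c;\cF)$. Each summand depends only on the germ of $\cF$ at $c$.
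\end{proposition}

\begin{proof}
Let $\hat\Phi:\hat Y\to\RR$ be the lift of $\Phi$ to the infinite cyclic cover. Choose a level $a$ containing no fixed point, and put $W=\hat\Phi^{-1}(a,a+\ell]$. Both $W$ and $Y_\ell$ are the union of the open set $\hat\Phi^{-1}(a,a+\ell)$ and a closed copy of $\Phi^{-1}(a)$. This level set has a finite triangulation compatible with the strata, so its cohomology has finite dimension. Hence
\begin{equation}\label{O1}
\dim H^i(Y_\ell;\cF)=\dim H^i_c(W;\cF)+O(1)\qquad(\ell\to\infty).
\end{equation}

Let $Z\subset W$ be the set of points whose backward orbit stays in $W$. Such an orbit converges to a fixed point. So $Z$ is the disjoint union of the sets $W\cap U_{\hat c}$, where $\hat c$ runs over the $\ell$ lifts to $W$ of each fixed point $c$. Since there are no saddle connections, $\hat\Phi$ is proper on $U_{\hat c}$. These sets are therefore closed in $W$.

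Following orbits backwards maps $W\setminus Z$ continuously to $\hat\Phi^{-1}(a+\ell)$. The fibres are half-open intervals, on which the cohomology sheaves of $\cF$ are constant. So they have no compactly supported cohomology, and neither does $W\setminus Z$. Thus
\[
H^*_c(W;\cF)=\bigoplus_{\hat c}H_c^*(W\cap U_{\hat c};\cF).
\]
The complement of $W\cap U_{\hat c}$ in $U_{\hat c}$ is also fibred by half-open orbits, so each summand equals $H^*_c(U_c;\cF)$. The same argument lets us shrink $U_c$ to an arbitrarily small neighbourhood of $c$. Now divide (\ref{O1}) by $\ell$ and use (\ref{mult}).
\end{proof}

\begin{remark}\label{twist}
Let $\cV$ be $\ell^2G$ for an admissible cover, or $\cV_q$ for a central cover. Then (\ref{mult}) holds for the extension by zero of $\cV$, its derived direct image, its intersection complex, and the cones of the natural maps between these. Indeed, $H^*(Y_\ell;\cF)$ is the sum of the cohomologies of the twists of $\cF$ by the characters $\zeta^{\Phi_*}$, where $\zeta^\ell=1$. These are characters of $G$ that are trivial on $E$. Multiplication by such a character identifies the twist of $\cV$ with $\cV$, up to a trace-preserving automorphism of the von Neumann algebra. So all $\ell$ summands have the same dimension.
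\end{remark}

\section{Counting states}\label{sec:count}

\subsection{Topological $L^2$-Betti numbers}

In this subsection, $\Lambda$ may be any simplicial complex on the set of colours. Its Stanley--Reisner ring $\CC[\Lambda]$ is the polynomial ring on the colours, modulo the monomials whose support is not a simplex. The Poincar\'e series of this ring is
\[
P_\Lambda(t,x)=\sum_{i,\alpha}\dim_\CC\Tor_i^{\CC[\Lambda]}(\CC,\CC)_\alpha\;t^ix^\alpha .
\]

\begin{thm}\label{top}
For $g\ge1$, any $\Lambda$ and $\kk$, and any admissible cover, in particular the universal cover,
\[
b^{(2)}_{2n-i}(\widetilde M;G)=[t^ix^\kk]\,P_\Lambda(t,x)^{2g-2}.
\]
\end{thm}

\begin{proof}
The manifold $M$ is quasi-projective, so it has finite homotopy type. By Poincar\'e duality, the left-hand side is $\dim H^i_c(M;\ell^2G)$. Applying Proposition~\ref{reduce} to the extension by zero of $\ell^2G$, we see that it equals $\sum_c\dim H^i_c(U_c\cap M;\ell^2G)$.

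Let $M'\supset M$ be the open subset of $Y$ in which only collisions of colours joined by an edge of $\Gamma$ are forbidden. The set $M'\setminus M$ has complex codimension at least two, so the local system extends to $M'$. Listing the points of each colour on each line in increasing order identifies $U_c$ with a convex cone. The components of $U_c\cap M'$ are cut out by linear inequalities, so they are convex. The local system is therefore trivial on $U_c\cap M$, and we need only the ordinary compactly supported Betti numbers of this space.

It is a product of $2g-2$ spaces of configurations on a line. The factor of degree $\alpha$ has one open $i$-cell for each sequence of $i$ non-constant monomials that are nonzero in $\CC[\Lambda]$ and have total degree $\alpha$. The sequence records the occupied points from left to right. The boundary map multiplies adjacent monomials, with alternating signs. So the Borel--Moore chain complex is the degree-$\alpha$ part of the reduced bar complex of $\CC[\Lambda]$, as in \cite{ETW,KS2}. The K\"unneth formula completes the proof.
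\end{proof}

\subsection{Ground states}

Let $V$ have a basis $v_1,\dots,v_r$. Given $q$, define a braiding on $V$ by
\[
v_\lambda\otimes v_{\lambda'}\longmapsto
\begin{cases}-q_{\lambda\lambda'}\,v_{\lambda'}\otimes v_\lambda&\text{if }\lambda<\lambda',\\
-v_{\lambda'}\otimes v_\lambda&\text{if }\lambda\ge\lambda'.\end{cases}
\]
For $\sigma\in\fS_m$, let $T_\sigma$ be the action on $V^{\otimes m}$ of the shortest positive braid lifting $\sigma$. The {\em Nichols algebra} and its Hilbert series are
\[
\fB_q=\bigoplus_{m\ge0}V^{\otimes m}\Big/\ker\sum_{\sigma\in\fS_m}T_\sigma,
\qquad H_q(x)=\sum_\alpha\dim_\CC(\fB_q)_\alpha\,x^\alpha ,
\]
where $\alpha$ counts the generators of each colour. Each coefficient of $H_q$ is thus the rank of an explicit finite matrix.

We need the following results of Kapranov and Schechtman; see \cite{KS1} and \cite[\S1.1 and Theorem~3.3.3]{KS2}. Let $\mathcal P$ be a complex on $\CC^m$ such that $\mathcal P[m]$ is perverse and constructible for the complexification of a real arrangement of linear hyperplanes. Then
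\begin{equation}\label{pure}
H^i_c(\RR^m;\mathcal P)=0\quad\text{for }i\ne m .
\end{equation}
For the arrangement of diagonals, with $m=|\alpha|$ points coloured according to $\alpha$,
\begin{equation}\label{nichols}
\dim_\CC H^m_c\bigl(\RR^m;\IC(\CC_q)\bigr)^{\fS_\alpha}=\dim_\CC(\fB_q)_\alpha .
\end{equation}

These are the Verdier duals of the statements in \cite{KS1,KS2}, which concern cohomology with supports in $\RR^m$. To match conventions, recall that for the intersection complex that group is the image of the matrix of half-monodromies between the real chambers. Permutations act on the orientation of $\RR^m$ by their sign. On invariants, the matrix therefore becomes $\sum T_\sigma$, with the minus signs of the braiding above. Duality replaces $q$ by $\bar q$, which does not change the rank.

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a compact toric K\"ahler manifold and $\Sigma$ a closed Riemann surface of genus $g\ge1$, and assume the stability condition. Let $\widetilde M\to M$ be a central cover with deck group $G$, for instance the universal cover when $\kk$ is very composite. Give $\widetilde M$ the pull-back of the $L^2$-metric.

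Then $\widetilde M$ has the Stokes property, and $\cH^i(\widetilde M)=0$ for $i\ne n$. In every sector $q\in\widehat E$,
\[
\dim_{\cN_q}\cH^n(M;\cV_q)=[x^\kk]\,H_q(x)^{2g-2},
\]
and $\dim_G\cH^n(\widetilde M)$ is the average of this integer over $\widehat E$.
\end{thm}

\begin{proof}
Fix $q$. Near the fixed point $c=(\alpha_1,\dots,\alpha_{2g-2})$, the complex $\IC(\cV_q)$ is the external product of the complexes $\IC(\CC_q)$ of the clusters, tensored with a module of dimension one. By Theorem~\ref{IH}, Proposition~\ref{reduce}, Remark~\ref{twist}, and equations (\ref{pure}) and (\ref{nichols}), the module $H^i_{(2)}(M;\cV_q)$ has dimension zero for $i\ne n$, and
\[
\dim H^n_{(2)}(M;\cV_q)=\sum_{\alpha_1+\dots+\alpha_{2g-2}=\kk}\ \prod_j\dim_\CC(\fB_q)_{\alpha_j}=[x^\kk]\,H_q(x)^{2g-2}.
\]
A Hilbert module of dimension zero is zero. So (\ref{kodaira}) gives $\cH^i(M;\cV_q)=0$ for $i\ne n$. In degree $n$, we must still show that $R=\overline{\im\dd}/\im\dd$ has dimension zero.

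Let $j:Y^\circ\to Y$ be the inclusion, and let $\mathcal C$ be the cone of $\IC(\cV_q)\to Rj_*\cV_q$. On the space of ordered configurations, the open stratum is the complement of a divisor. After a shift by $n$, the corresponding map for $\CC_q$ is therefore locally an injection of perverse sheaves, and its cone is perverse. By (\ref{pure}) and Proposition~\ref{reduce}, $H^{n-1}(Y;\mathcal C)$ has dimension zero. Hence so does the kernel of the restriction map
\[
H^n_{(2)}(M;\cV_q)\longrightarrow H^n(Y^\circ;\cV_q).
\]
The target is the cohomology of a finite complex of finitely generated Hilbert modules, with differential $\delta$, say. An $L^2$-limit of exact forms pairs to zero with all closed compactly supported forms. By Poincar\'e duality, its class annihilates all cycles. So $R$ maps into $\overline{\im\delta}/\im\delta$. This module has dimension zero, since $\im\delta$ and its closure both have the dimension of $(\ker\delta)^\perp$. Thus $\dim R=0$, and the formula for the sector $q$ follows.

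Finally, (\ref{sectors}) decomposes the $L^2$ forms on $\widetilde M$, together with the operators $\dd$ and $\dd^*$, as a direct integral over $\widehat E$. Integrating the Stokes identity of Theorem~\ref{IH} gives the Stokes property of $\widetilde M$. The space $\cH^i(\widetilde M)$ is the direct integral of the $\cH^i(M;\cV_q)$, and its dimension is the integral of their dimensions.
\end{proof}

\begin{remark}
The rank of a matrix with polynomial entries in $q$ is constant almost everywhere on each component of $\widehat E$. So the dimension (\ref{mainformula}) is rational, and its denominator divides the order of the torsion subgroup of $E$, which is the group studied in \cite[\S7.2]{BR}.
\end{remark}

\begin{remark}
Kharchenko's Poincar\'e--Birkhoff--Witt theorem~\cite{Kh} gives a factorisation
\[
H_q(x)=\prod_\beta\bigl(1+x^\beta+\dots+x^{(h_\beta-1)\beta}\bigr),\qquad 2\le h_\beta\le\infty,
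\]
over the positive roots $\beta$ of $\fB_q$, counted with multiplicity. So ground states are counted as if there were one species of particle of charge $\beta$ for each root. Each species has $2g-2$ states, and each state can be occupied fewer than $h_\beta$ times. The simple roots are the individual vortices, which are fermions. The other roots are composite particles. At the level of dimensions, this is the factorisation anticipated in \cite[\S2.4]{BR}.
\end{remark}

\begin{remark}
If some $k_\lambda=1$, the universal cover need not be central. Theorem~\ref{top} still applies to it, but we have not determined its harmonic forms. In genus zero, Theorem~\ref{IH} still holds, but the argument of Section~\ref{sec:lines} is not available.
\end{remark}

\section{Examples from gauge theory}\label{sec:ex}

We assume $g\ge2$ here, since for $g=1$ both theorems give zero.

\begin{example}
Let $X=\PP^1$ and $k_1,k_2\ge2$. Then $E$ is cyclic of order $\ell=\gcd(k_1,k_2)$. Suppose that $q=q_{12}$ has order $\nu$. For $\nu=1$, the algebra $\fB_q$ is exterior. For $\nu\ge2$, it has one further root $(1,1)$, of height $\nu$; see~\cite{AA}. In both cases,
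\[
H_q=(1+x_1)(1+x_2)\bigl(1+x_1x_2+\dots+(x_1x_2)^{\nu-1}\bigr).
\]
The last factor describes a vortex bound to an antivortex. Let $c_{\nu,j}$ be the coefficient of $t^j$ in $(1+t+\dots+t^{\nu-1})^{2g-2}$, and let $\varphi$ be Euler's function. For the universal cover, Theorem~\ref{main} gives
\[
\dim\cH^{n}(\widetilde M)=\frac1\ell\sum_{\nu\mid\ell}\varphi(\nu)\sum_{j\ge0}c_{\nu,j}\binom{2g-2}{k_1-j}\binom{2g-2}{k_2-j}.
\]
A sector of order $\nu$ therefore contains ground states if and only if
\[
|k_1-k_2|\le2g-2\qquad\text{and}\qquad\max(k_1,k_2)\le(2g-2)\,\nu .
\]
If $k_1=k_2>2g-2$, the sectors with $\nu=\ell$ contain ground states and the sector $\nu=1$ does not. Since $E$ is the commutator subgroup of $\pi_1M$, all these ground states have nonabelian statistics, and the maximal Abelian cover carries none.

On the topological side, $P_\Lambda=(1+tx_1)(1+tx_2)/(1-t^2x_1x_2)$. So the $L^2$-Betti numbers also vanish outside degree $n$, but there is no limit on the number of bound pairs in a state. The table compares the two counts for $g=2$.

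\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccccc}
\hline\hline
$\kk$&$(2,2)$&$(2,3)$&$(2,4)$&$(3,3)$&$(4,4)$\\ \hline
$\dim\cH^n(\widetilde M)$&$11/2$&$0$&$1/2$&$32/3$&$45/4$\\
$b_n^{(2)}(\widetilde M)$&$12$&$10$&$3$&$18$&$24$\\
\hline\hline
\end{tabular}
\end{center}
\end{example}

\begin{example}
Let $X=\PP^{r-1}$ with $r\ge3$, and let $\kk$ be very composite. The graph $\Gamma$ has no edges, so $E$ is trivial and
\[
\dim\cH^n(\widetilde M)=\prod_\lambda\binom{2g-2}{k_\lambda}.
\]
The ring $\CC[\Lambda]$ is a hypersurface ring, with $P_\Lambda=\prod_\lambda(1+tx_\lambda)/(1-t^2x_1\cdots x_r)$. Theorem~\ref{top} gives
\[
b^{(2)}_{n+(r-2)j}(\widetilde M)=\binom{2g-3+j}{j}\prod_\lambda\binom{2g-2}{k_\lambda-j},\qquad j\ge0,
\]
and zero in all other degrees. The terms with $j>0$ come from the excluded locus where all $r$ colours meet. They contribute to the topology of $\widetilde M$, but they give no ground states.
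\end{example}

\end{document}
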